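\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, amsfonts, url, bm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\V}[1]{\bm{#1}}
\newcommand{\me}{{\mathsf e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\lv}{lv}

\title{Off-diagonal van der Waerden numbers and Rankin's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The van der Waerden number \(w(m,k)\) is the smallest \(N\) for which \([N]\) cannot be colored red and blue without a blue \(m\)-term or a red \(k\)-term arithmetic progression. Work of Green, Hunter and Cao gives \(w(3,k)\ge\exp(c(\log k)^{2})\), which corresponds to Behrend's construction. For longer blue progressions, Rankin's construction suggests the exponent \(\lceil\log_{2}m\rceil\) in place of \(2\). We attain this exponent for \(m=7\) and \(m=8\), proving that \(w(7,k)\ge\exp((\log k)^{3-o(1)})\). The exponent \(3\) cannot be increased without improving the exponent in Rankin's 1961 lower bound for Szemer\'edi's theorem. For every fixed \(m\ge5\), we obtain an exponent of at least \(1+\frac12\lceil\log_{2}m\rceil-o(1)\).
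\end{abstract}

\section{Introduction}

By a \(k\)-AP we mean an arithmetic progression with \(k\) terms and nonzero common difference. For \(m,k\ge3\), let \(w(m,k)\) denote the smallest \(N\) such that each red-blue coloring of \([N]\) has a blue \(m\)-AP or a red \(k\)-AP. These numbers exist by van der Waerden's theorem~\cite{vdW}. We study the off-diagonal problem, in which \(m\) is fixed and \(k\) grows. For recent progress on the diagonal problem, see~\cite{FoxHunter,OpenAIvdW}.

Most of the attention has gone to \(m=3\). The lower bounds of Brown, Landman and Robertson~\cite{BLR} and of Li and Shu~\cite{LiShu} were nearly quadratic in \(k\). Green~\cite{Green} showed that \(w(3,k)\) grows faster than every power of \(k\), and Hunter~\cite{Hunter} reached \(\exp((\log k)^{2-o(1)})\). Cao~\cite{Cao} recently removed the remaining loss and proved
\[
w(3,k)\ge\exp\bigl(c(\log k)^{2}\bigr).
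\]
Green~\cite{Green} suggested that this may be the true shape of \(w(3,k)\). For fixed \(m>3\), the published literature appears to contain no exponent larger than the \(2\) inherited from \(m=3\).

The natural limit for such lower bounds comes from Szemer\'edi's problem. Write \(r_{m}(N)\) for the largest size of a subset of \([N]\) with no \(m\)-AP. If there is no red \(k\)-AP, then every \(k\) consecutive integers include a blue one. Hence
\begin{equation}\label{eq:density}
w(m,k)>N\quad\text{implies}\quad r_{m}(N)\ge\lfloor N/k\rfloor.
\end{equation}
Through~\eqref{eq:density}, Raghavan's bound on \(r_{3}(N)\)~\cite{Raghavan} gives \(w(3,k)\le\exp((\log k)^{6+o(1)})\), and the recent preprint~\cite{OpenAIAP} gives \(w(m,k)\le\exp((\log k)^{O_{m}(1)})\). In the opposite direction, Rankin~\cite{Rankin} (see also~\cite{OBryant}) extended Behrend's construction~\cite{Behrend} and showed that, for fixed \(m\ge3\),
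\begin{equation}\label{eq:rankin}
r_{m}(N)\ge N\exp\left(-O_{m}\bigl((\log N)^{1/\lceil\log_{2}m\rceil}\bigr)\right).
\end{equation}
The power of \(\log N\) in~\eqref{eq:rankin} has not been improved for any \(m\). By~\eqref{eq:density}, a bound \(w(m,k)\ge\exp((\log k)^{\alpha})\) with \(\alpha>\lceil\log_{2}m\rceil\) would improve it. The results above reach this limit for \(m=3,4\), and it is natural to ask whether the gain that Rankin obtains from longer progressions is also available for two-colorings.

Call an integer \(j\ge1\) \emph{admissible} for \(m\) if there is a prime \(p\) with \(2^{j}+2\le p\le m\).

\begin{theorem}\label{thm:main}
Fix \(m\ge5\), and let \(j\) be admissible for \(m\). For all sufficiently large \(k\),
\[
w(m,k)\ge\exp\left(\left(\frac{\log k}{(\log\log k)^{10}}\right)^{2+j/2}\right).
\]
\end{theorem}

This gives the exponents \(\frac52,3,\frac72,4\) for \(m=5,7,11,19\), respectively. For \(m=7\) and \(m=8\) it reaches Rankin's exponent, so if the power of \(\log N\) in~\eqref{eq:rankin} is correct for such an \(m\), then
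\[
w(m,k)=\exp\bigl((\log k)^{3+o(1)}\bigr).
\]
By Bertrand's postulate, \(\lceil\log_{2}m\rceil-2\) is admissible for every \(m\ge5\). Our exponent is therefore always at least the average of Behrend's exponent \(2\) and Rankin's exponent \(\lceil\log_{2}m\rceil\). We do not reach Rankin's exponent for \(m=5,6\) or for \(m\ge9\), and we do not improve the bounds on \(w(3,k)\).

Theorem~\ref{thm:main} comes from a converse to~\eqref{eq:density}, which applies to an arbitrary progression-free set.

\begin{theorem}\label{thm:transfer}
Fix \(m\ge5\), and let \(j\) be admissible for \(m\). There is a constant \(C=C(m)\) such that, for all sufficiently large \(N\), we have \(w(m,k)>N\) whenever
\[
k\ge\frac{N}{r_{m}(N)}\exp\left(C(\log N)^{2/(j+4)}(\log\log N)^{9}\right).
\]
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:transfer}}

We keep the outer plan of Hunter~\cite{Hunter} and Cao~\cite{Cao}, which grew out of Green's construction~\cite{Green}. We find disjoint subsets of \([N]\) such that a short progression in their union lies in just one of them, while a long progression meets many of them. An independent random progression-free set is then placed in each subset. In those papers the subsets are boxes in a torus. By Dirichlet's theorem, a rotation of a torus of dimension \(O(\log k)\) is almost constant on some \(k\)-AP once \(\log N\) is much larger than \((\log k)^{2}\). A rotation therefore cannot serve our purpose.

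We replace it with a system of \(O(n)\) nested roundings of degree \(2^{j}\). Such systems are coordinates on nilmanifolds of unitriangular matrices, as in the work of Bergelson and Leibman~\cite{BL}; nested roundings also appear in homomorphic secret sharing~\cite{BKS}. A reflection identity lets us carry out Rankin's repeated squaring~\cite{Rankin} inside such a system, so that it does not return close to zero for a very long time. Running the system on many inputs and taking many linear combinations of its outputs gives a matrix. Along any short progression this matrix is a polynomial up to an error of rank \(O(n)\). When the matrix has somewhat more than \(n\) rows and columns, the errors form a negligible set. This is why \(\log k\) will be about \(n^{2}\), and why each doubling of the degree adds \(\frac12\) to the exponent.

We use several matrices, and each long progression is spread out in at least one of them. A random linear map merges them into a single coloring in which long progressions see many colors, while the colors on short progressions satisfy an approximate linear equation. The required subsets are a random selection of the color classes.

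\subsection{Background and useful tools}

Throughout, \(j\ge1\) is fixed, \(s=2^{j}\), and \(p\ge s+2\) is a fixed prime. Implied constants may depend on \(j\) and \(p\). Put \(\T=\R/\Z\) and \(\me(t)=\exp(2\pi it)\). For a vector or matrix \(\V{z}\), we write \(|\V{z}|\) for the largest absolute value of an entry, and \(\|\V{z}\|\) for the largest distance from an entry to \(\Z\). Distances in tori refer to \(\|\cdot\|\).

We use two elementary facts. First, if \(M\ge2\) and \(L\ge1\) are integers, then
\begin{equation}\label{eq:digits}
\|M^{l}z\|\le\frac{1}{3M}\text{ for all }0\le l<L\quad\text{implies}\quad\|z\|\le\frac{1}{3M^{L}},
\end{equation}
since the hypothesis gives \(\|M^{l+1}z\|=M\|M^{l}z\|\) at each step. Second, for a positive integer \(V\),
\begin{equation}\label{eq:geometric}
\left|\frac1V\sum_{a=0}^{V-1}\me(at)\right|\le\frac{1}{2V\|t\|}.
\end{equation}
The square of the left side is the Fej\'er kernel \(\mathcal F_{V}(t)\). Its frequencies have absolute value less than \(V\), its Fourier coefficients are nonnegative with sum \(1\), and its constant term is \(1/V\). Also \(\mathcal F_{V}(t)\ge\frac13\) when \(\|t\|\le\frac1{2V}\).

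A \emph{scheme} of size \(R\) and depth \(s\) has nodes \(0,1,\ldots,R\). Node \(0\) has level \(\lv(0)=0\), and every other node \(b\) has a level \(\lv(b)\in[s]\). For each pair with \(\lv(a)<\lv(b)\), there is a real coefficient \(\theta_{ab}\). Let \(g(x)\) be the matrix indexed by the nodes with ones on the diagonal, with
\[
g(x)_{ab}=\theta_{ab}x^{\lv(b)-\lv(a)}\quad\text{if }\lv(a)<\lv(b),
\]
and with zeros elsewhere. The \emph{output} of a row vector \(\V{\gamma}\) consists of the entries of \(\V{\gamma}g(x)\) at the nodes \(1,\ldots,R\). Given \(T,x\in\Z\), there is exactly one \(\V{\gamma}\in\Z^{R+1}\) with \(\gamma_{0}=T\) whose output lies in \([-\frac12,\frac12)^{R}\); its entries are found level by level. We denote this output by \(\V{f}(T,x)\).

The first lemma gives schemes that stay away from zero for a long time.

\begin{lemma}\label{lem:scheme}
For every integer \(j\ge0\), there is a constant \(C_{j}\ge2\) with the following property. For all integers \(n\ge1\) and \(M\ge C_{j}n\), there is a scheme of depth \(2^{j}\) and size at most \(C_{j}n\) such that
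\[
|\V{f}(1,d)|>\frac1{3M}\quad\text{for every integer }1\le d\le M^{n^{j+1}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
For \(j=0\), take \(n+1\) nodes of level one with coefficients \(M^{l-n}/3\), where \(0\le l\le n\). If \(1\le d\le M^{n}\), then \(\|d/(3M^{n})\|\ge1/(3M^{n})\), and the conclusion follows from~\eqref{eq:digits}.

Now let \(j\ge1\) and \(e=2^{j-1}\). Start with the scheme for \(j-1\), with \(M^{n}\) in place of \(M\). We take \(C_{j}\ge C_{j-1}\), so its size \(R\) is at most \(M\). Put \(L=2^{e}(n+2)\). For each \(i\in[e]\), we add a separate group of nodes as follows.

Let \(I\) be the set of old nodes of level less than \(i\), including \(0\), and let \(J\) be the set of old nodes of level \(i\). Let \(G\) and \(A\) be the \(I\times I\) and \(I\times J\) blocks of \(g(x)\), and put \(G^{*}=(G^{-1})^{\top}\). Add a copy \(I^{*}=\{a^{*}:a\in I\}\) of \(I\), with \(\lv(a^{*})=2i-\lv(a)\), and set
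\[
g(x)_{I,I^{*}}=AA^{\top}G^{*},\qquad g(x)_{J,I^{*}}=2A^{\top}G^{*},\qquad g(x)_{I^{*},I^{*}}=G^{*}.
\]
The matrix \(G^{*}\) has ones on its diagonal. For \(a\ne b\), its \((a,b)\)-entry vanishes unless \(\lv(b)<\lv(a)\), in which case it is a multiple of \(x^{\lv(a)-\lv(b)}\). Row \(a\) of \(A\) consists of multiples of \(x^{i-\lv(a)}\). Hence all three blocks have the form required of a scheme. Finally, for \(1\le l<L\), add a node \(b\) of level \(2i\) with \(\theta_{ab}=M^{l}\theta_{a0^{*}}\) for all \(a\) of level less than \(2i\). Its output is congruent to \(M^{l}f_{0^{*}}\) modulo one. All other new coefficients are zero. The new scheme has depth \(2^{j}\) and size \(O_{j}(n)\), and the outputs at the old nodes are unchanged.

Fix \(d\), and let \(\V{\gamma}\) be the integer row defining \(\V{f}=\V{f}(1,d)\). Put \(f_{0}=1\). With the matrices evaluated at \(d\), we have
\[
\V{f}_{I}=\V{\gamma}_{I}G,\qquad\V{f}_{J}=\V{\gamma}_{I}A+\V{\gamma}_{J},\qquad
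\V{f}_{I^{*}}=\bigl(\V{\gamma}_{I}AA^{\top}+2\V{\gamma}_{J}A^{\top}+\V{\gamma}_{I^{*}}\bigr)G^{*}.
\]
Since \(G^{*}\V{f}_{I}^{\top}=\V{\gamma}_{I}^{\top}\), both \(\V{f}_{J}\V{f}_{J}^{\top}\) and \(\V{f}_{I^{*}}\V{f}_{I}^{\top}\) differ by an integer from \(\V{\gamma}_{I}AA^{\top}\V{\gamma}_{I}^{\top}+2\V{\gamma}_{J}A^{\top}\V{\gamma}_{I}^{\top}\). This gives the reflection identity
\begin{equation}\label{eq:reflection}
\sum_{b\in J}f_{b}^{2}\equiv f_{0^{*}}+\sum_{a\in I\setminus\{0\}}f_{a^{*}}f_{a}\pmod1.
\end{equation}

Suppose that every output of the new scheme is at most \(\frac1{3M}\) in absolute value. Both sides of~\eqref{eq:reflection} then have absolute value less than \(\frac12\), so they are equal. By~\eqref{eq:digits}, \(|f_{0^{*}}|\le M^{-L}/3\). Let \(\rho_{i}\) be the maximum of \(|f_{b}|\) over the old nodes with \(1\le\lv(b)\le i\), or zero if there are none. Since \(R\le M\), we obtain
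\[
\sum_{b\in J}f_{b}^{2}\le\frac{M^{-L}+\rho_{i-1}}{3}.
\]
Induction on \(i\) gives \(\rho_{i}\le M^{-L/2^{i}}\). Thus \(\rho_{e}\le M^{-n-2}\le\frac{1}{3M^{n}}\), which the choice of the old scheme forbids when \(1\le d\le(M^{n})^{n^{j}}\).
\end{proof}

The next lemma measures the effect of rounding incorrectly by a bounded amount. It is important that the matrix \(\Phi\) does not depend on the input \(T\).

\begin{lemma}\label{lem:error}
Consider a scheme of size \(R\) and depth \(s\), and let \(x\in\Z\). There is a real \(R\times R\) matrix \(\Phi\) with the following property. Let \(i\in[s]\) and \(C\ge1\). Suppose that an integer row \(\V{\gamma}\) with \(\gamma_{0}=T\) has output \(\V{F}\), and that \(|F_{b}|\le C\) whenever \(1\le\lv(b)<i\). Then there is \(\V{\kappa}\in\Z^{R}\) with \(|\V{\kappa}|\le2C(R+1)^{s}\) such that
\[
f_{b}(T,x)\equiv F_{b}+(\V{\kappa}\Phi)_{b}\pmod1\quad\text{whenever }\lv(b)=i.
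\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Let \(g'(x)\) be \(g(x)\) with row and column \(0\) removed. By adding to each row integer multiples of rows of higher level, we obtain a matrix \(\Phi\) with the same row lattice whose off-diagonal entries lie in \([-\frac12,\frac12)\). These entries vanish unless \(\lv(a)<\lv(b)\), so \(\Phi^{-1}=\sum_{e=0}^{s-1}(\mathrm{Id}-\Phi)^{e}\).

Changing the entries of \(\V{\gamma}\) at levels \(i\) and higher does not change the outputs at level \(i\) modulo one. We may therefore assume that \(|\V{F}|\le C\). The vector \(\V{f}(T,x)-\V{F}\) lies in the row lattice of \(g'(x)\), so it equals \(\V{\kappa}\Phi\) for an integer vector \(\V{\kappa}\). The formula for \(\Phi^{-1}\) gives the bound on \(\V{\kappa}\).
\end{proof}

We will apply Lemma~\ref{lem:error} to rows that vary polynomially. Suppose that \(x\) is an affine function of some variables, with integer coefficients. A \emph{lift with input \(T\)} is a row \(\V{\gamma}\) of integer polynomials in these variables with \(\gamma_{0}=T\) and \(\deg\gamma_{b}\le\lv(b)\). Its output satisfies \(\deg F_{b}\le\lv(b)\), and \(F_{b}-\gamma_{b}\) depends only on nodes of lower level. So we can choose the lift, level by level, in such a way that all coefficients of every \(F_{b}\) lie in \([-\frac12,\frac12)\). We call this the \emph{reduced lift}.

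We now fix the parameters. Let \(N\) be large, let \(n=\lceil(\log N)^{1/(j+4)}\rceil\), and let \(h\) be the least power of two that is at least \(n(\log n)^{3}\). Put
\[
U=2^{\lceil\log n\rceil^{3}},\quad K=U^{10h^{2}},\quad k_{0}=K^{2s+3},\quad D=s(1+\log_{2}h)h^{2},\quad\ell=h^{2}\lceil\log n\rceil^{2}.
\]
Take the scheme of Lemma~\ref{lem:scheme} with \(M=K^{h}\), and let \(R=O(n)\) be its size. Since \(\log M\ge n^{3}\), we have
\begin{equation}\label{eq:noreturn}
|\V{f}(1,d)|>\tfrac13K^{-h}\quad\text{for all }d\in[N].
\end{equation}
As \(N\to\infty\), the number \(U\) exceeds every fixed power of \(n\), and
\begin{equation}\label{eq:parameters}
R\log U=O(h),\qquad D=o(\ell),\qquad\ell=o(\log K),\qquad\log k_{0}=O\bigl(n^{2}(\log n)^{9}\bigr).
\end{equation}

From now on, \(r\) ranges over \(1,2,4,\ldots,h\). Define a set of \(h\) inputs by
\[
\mathcal T_{r}=\{K^{u}U^{u'}:0\le u<r,\ 0\le u'<h/r\}\subseteq[K^{h}].
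\]
Call \(\V{y}\in\T^{R}\) \emph{\(r\)-irrational} if \(\|q\V{y}\|>K^{-4r}\) for all \(q\in[K^{r}]\). The following lemma turns every such vector into a matrix whose multiples are widely spread.

\begin{lemma}\label{lem:columns}
For each \(r\), there are \(\V{B}_{r,1},\ldots,\V{B}_{r,h}\in\Z^{R}\) such that, for every \(r\)-irrational \(\V{y}\), the matrices
\[
\bigl(qT\,\V{y}\cdot\V{B}_{r,v}\bigr)_{T\in\mathcal T_{r},\,v\in[h]}\in\T^{h\times h},\qquad0\le q<K^{2},
\]
cannot be covered by fewer than \(U^{h^{2}/4}\) sets of diameter at most \(\frac1{3U}\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:columns}]
Put \(V=U^{h/r}\), and choose the vectors \(\V{B}_{v}=\V{B}_{r,v}\) independently and uniformly from \([K^{5r}]^{R}\). Let \(\mathcal Y\) be a set of at most \(K^{7rR}\) points, each \(r\)-irrational, such that every \(r\)-irrational point is within \(K^{-7r}\) of one of them.

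Fix \(\V{y}\in\mathcal Y\). By~\eqref{eq:geometric}, \(|\E\,\me(q\V{y}\cdot\V{B}_{v})|\le K^{-r}/2\) for \(q\in[K^{r}]\). Averaging translates of \(\mathcal F_{K^{r}}\) shows that \(\V{y}\cdot\V{B}_{v}\) lies in any given arc of length \(K^{-r}\) with probability at most \(5K^{-r}\). Let \(a_{0,v},\ldots,a_{r-1,v}\) be the first \(r\) digits of \(\V{y}\cdot\V{B}_{v}\in[0,1)\) in base \(K\). Any event concerning the array \(\V{a}=(a_{u,v})\) is then at most \(5^{h}\) times as likely as it would be for independent uniform digits.

Order the \(rh\) positions of the array. Call a position \emph{bad} if it is the last nonzero position of some \(\V{\xi}\in\Z^{rh}\) with \(|\V{\xi}|<V\) and \(\|\V{\xi}\cdot\V{a}/K\|\le K^{-1/2}\). Given \(\V{\xi}\) and the earlier digits, at most \(2K^{1/2}+V\le3K^{1/2}\) values of the digit in that position satisfy this inequality. For uniform digits, the conditional probability that a position is bad is thus at most \(3(2V)^{rh}K^{-1/2}\le K^{-1/4}\). Hence the probability that some \(\V{y}\in\mathcal Y\) has at least \(rh/2\) bad positions is at most
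\[
K^{7rR}\,5^{h}\,2^{rh}K^{-rh/8}<1,
\]
because \(R=o(h)\). Fix vectors \(\V{B}_{v}\) for which this does not happen.

Now let \(\V{y}\) be any \(r\)-irrational point, and let \(\V{a}\) be the array of a point of \(\mathcal Y\) within \(K^{-7r}\) of it. Choose a set \(J\) of \(rh/2\) positions that are not bad, and put \(\V{\beta}=(K^{u}\V{y}\cdot\V{B}_{v})_{(u,v)\in J}\). Each \(\beta_{u,v}\) is within \(2/K\) of \(a_{u,v}/K\). So every nonzero \(\V{\xi}\in\Z^{J}\) with \(|\V{\xi}|<V\) satisfies
\[
\|\V{\xi}\cdot\V{\beta}\|\ge K^{-1/2}-2rhV/K\ge1/K.
\]
For any \(\V{z}\in\T^{J}\), Fourier expansion and~\eqref{eq:geometric} now give
\[
\frac1{K^{2}}\sum_{q=0}^{K^{2}-1}\prod_{(u,v)\in J}\mathcal F_{V}(q\beta_{u,v}-z_{u,v})\le V^{-|J|}+\frac1{2K}\le2U^{-h^{2}/2}.
\]
Thus the proportion of \(q\) with \(\|q\V{\beta}-\V{z}\|\le\frac1{2V}\) is at most \(2\cdot3^{|J|}U^{-h^{2}/2}\le U^{-h^{2}/4}\). If the matrices belonging to \(q\) and \(q'\) are within \(\frac1{3U}\) of each other, then \(\|(q-q')\V{\beta}\|\le\frac1{3V}\) by~\eqref{eq:digits}. The lemma follows.
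\end{proof}

Let \(\pi_{i}:\R^{R}\to\R^{R}\) keep the entries at level \(i\) and replace the others by zero. For \(i\in[s]\) and each \(r\), define
\[
X_{i,r}(x)=\bigl(\pi_{i}\V{f}(T,x)\cdot\V{B}_{r,v}\bigr)_{T\in\mathcal T_{r},\,v\in[h]}\in\T^{h\times h}.
\]
Together these matrices form a map \(X:\Z\to\T^{D}\), which takes the place of the rotation. Write \(c_{t}=(-1)^{t}\binom{p-1}{t}\) for \(0\le t<p\).

\begin{lemma}\label{lem:map}
There is a constant \(0<c<1\) such that, for sufficiently large \(N\), the following hold.
\begin{enumerate}
\item[\textup{(1)}] The points \(\sum_{t=0}^{p-1}c_{t}X(x+td)\), with \(x,d\in\Z\), can be covered by \(\exp(O(D))\) balls of radius \(2^{p}U^{-4}\).
\item[\textup{(2)}] There is a family \(\mathcal P\) of at most \(K^{O(D)}\) \(k_{0}\)-APs in \([N]\) such that, for each \(k_{0}\)-AP \((x_{t})\) in \([N]\), some \((x'_{t})\in\mathcal P\) satisfies \(\|X(x_{t})-X(x'_{t})\|\le U^{-4}\) for all \(0\le t<k_{0}\).
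\item[\textup{(3)}] Every \(k_{0}\)-AP in \([N]\) has at least \(K^{c}\) terms whose images under \(X\) are pairwise more than \(U^{-2}\) apart.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
Let \(\mathcal E\subseteq\T^{h\times h}\) be the set of products \(\kappa\psi\), where \(\kappa\in\Z^{h\times R}\), \(|\kappa|\le U\) and \(\psi\in\T^{R\times h}\). Rounding \(\psi\) to multiples of \(U^{-6}\) and using~\eqref{eq:parameters}, we see that \(\mathcal E\) is covered by \(U^{O(hR)}=\exp(O(h^{2}))\) balls of radius \(U^{-4}\).

Fix \(x\), \(i\) and \(r\). Suppose that for each \(T\in\mathcal T_{r}\) we have an integer row with first entry \(T\) whose output \(\V{F}^{T}\) is \(O(1)\) at the levels below \(i\). Lemma~\ref{lem:error} uses the same matrix \(\Phi\) for all \(T\), so
\begin{equation}\label{eq:lowrank}
X_{i,r}(x)-\bigl(\pi_{i}\V{F}^{T}\cdot\V{B}_{r,v}\bigr)_{T,v}\in\mathcal E.
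\end{equation}

\begin{claim}\label{claim:short}
Property \textup{(1)} holds.
\end{claim}

\begin{poc}
For each input \(T\), take the reduced lift along \(x+td\). Its output is \(O(1)\) for \(0\le t<p\). By~\eqref{eq:lowrank}, for these \(t\) the matrix \(X_{i,r}(x+td)\) is the sum of a polynomial in \(t\) of degree at most \(s\) and an element of \(\mathcal E\). The weights \(c_{t}\) take a difference of order \(p-1>s\), which removes the polynomial. There are \(D/h^{2}\) pairs \((i,r)\), and \(\sum_{t}|c_{t}|<2^{p}\). The covering of \(\mathcal E\) now gives the claim.
\end{poc}

\begin{claim}\label{claim:patterns}
Property \textup{(2)} holds.
\end{claim}

\begin{poc}
Consider a progression \(x+td\), where \(0\le t<k_{0}\). For each of the at most \(D/h\) inputs \(T\), let \(\V{F}^{T}(t)\) be the output of the reduced lift. Reduce the rows of \(g'(x+td)\) in the same way, by adding to each row suitable \(\Z[t]\)-multiples of rows of higher level. This gives a unitriangular matrix \(\Phi(t)\) whose off-diagonal entries are polynomials of degree at most \(s\) with coefficients in \([-\frac12,\frac12)\). As in the proof of Lemma~\ref{lem:error},
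\begin{equation}\label{eq:long}
\V{f}(T,x+td)=\V{F}^{T}(t)+\V{\kappa}^{T}(t)\Phi(t),\qquad\V{\kappa}^{T}(t)\in\Z^{R},\quad|\V{\kappa}^{T}(t)|\le K^{O(1)}.
\end{equation}

We count the possible arrays \((\kappa^{T}_{b}(t))\) by treating the nodes \(b\) in order of level. The integer \(-\kappa_{b}^{T}(t)\) is obtained by rounding
\[
F^{T}_{b}(t)+\sum_{1\le\lv(a)<\lv(b)}\kappa^{T}_{a}(t)\Phi_{ab}(t).
\]
Once the entries at earlier nodes are fixed, these expressions are \(K^{O(1)}\) linear forms in the \(O(D/h)\) coefficients of the polynomials \(F_{b}^{T}\) and \(\Phi_{ab}\). Their values are bounded by \(K^{O(1)}\), so the roundings are determined by the position of the coefficient vector relative to \(K^{O(1)}\) hyperplanes. An arrangement of \(L\ge1\) hyperplanes in \(\R^{e}\) has at most \((2L+1)^{e}\) faces. Hence there are \(K^{O(D/h)}\) possibilities at each node, and \(K^{O(D)}\) in total, since \(R\le h\).

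By~\eqref{eq:long}, the sequence \(X(x+td)\) is determined by this array and the coefficients modulo one of the polynomials \(\pi_{i}\V{F}^{T}(t)\cdot\V{B}_{r,v}\) and \(\pi_{i}\Phi_{a}(t)\cdot\V{B}_{r,v}\), where \(T\in\mathcal T_{r}\) and \(\Phi_{a}\) is a row of \(\Phi\). There are \(O(D)\) such coefficients. Specifying them to precision \(K^{-C}\), for a large constant \(C\), determines the sequence to within \(U^{-4}\). Put one progression in \(\mathcal P\) for each specification that occurs.
\end{poc}

For the last property, we first locate a level at which the progression moves.

\begin{claim}\label{claim:level}
Suppose that \(1\le d\le N/K^{2s}\). There are \(i\in[s]\), a value of \(r\), and a positive multiple \(d'\le K^{2s}d\) of \(d\) such that \(|f_{b}(1,d')|\le K^{-3h}\) whenever \(1\le\lv(b)<i\), and \(i!\,\pi_{i}\V{f}(1,d')\) is \(r\)-irrational.
\end{claim}

\begin{poc}
Suppose first that \(\V{y}\in\R^{R}\) is not \(r\)-irrational for any \(r\). Choose \(q_{r}\in[K^{r}]\) and \(\V{a}_{r}\in\Z^{R}\) with \(|q_{r}\V{y}-\V{a}_{r}|\le K^{-4r}\). For \(r<h\), we have \(|q_{2r}\V{a}_{r}-q_{r}\V{a}_{2r}|\le K^{-2r}+K^{-7r}<1\). So all the vectors \(\V{a}_{r}/q_{r}\) coincide. Their least common denominator \(q\) divides both \(q_{1}\) and \(q_{h}\), which gives \(q\le K\) and \(\|q\V{y}\|\le K^{-4h}\).

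Assume that the claim fails. Starting with \(d_{1}=d\), we construct positive multiples \(d_{i}\le K^{2(i-1)}d\) of \(d\), for \(i\le s+1\), such that
\[
|f_{b}(1,d_{i})|\le K^{2si-4h}\le K^{-3h}\quad\text{whenever }1\le\lv(b)<i.
\]
Given \(d_{i}\) with \(i\le s\), apply the previous paragraph to \(i!\,\pi_{i}\V{f}(1,d_{i})\). This gives an integer \(1\le Q\le K^{2}\) with \(\|Q\pi_{i}\V{f}(1,d_{i})\|\le K^{-4h}\). Put \(d_{i+1}=Qd_{i}\). If \(\V{\gamma}\) defines \(\V{f}(1,d_{i})\), then the row \((Q^{\lv(b)}\gamma_{b})_{b}\) has output \((Q^{\lv(b)}f_{b}(1,d_{i}))_{b}\) at \(d_{i+1}\). Below level \(i\) these numbers have absolute value less than \(\frac12\). They therefore equal \(f_{b}(1,d_{i+1})\) below level \(i\), and are congruent to it modulo one at level \(i\). This proves the required bound for \(d_{i+1}\). In the end \(d_{s+1}\le N\) and \(|\V{f}(1,d_{s+1})|\le K^{-3h}\), contrary to~\eqref{eq:noreturn}.
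\end{poc}

\begin{claim}\label{claim:spread}
Property \textup{(3)} holds.
\end{claim}

\begin{poc}
Let \(P\subseteq[N]\) be a \(k_{0}\)-AP with first term \(x\) and difference \(d\ge1\). Take \(i,r,d'\) from Claim~\ref{claim:level}, and put \(\V{y}=i!\,\pi_{i}\V{f}(1,d')\). For an integer \(0\le q<K^{2}\), consider the linear form
\[
L(\V{\omega})=q\omega_{1}+\omega_{2}+\cdots+\omega_{i}.
\]
The points \(x+L(\V{\omega})d'\) with \(\V{\omega}\in\{0,1\}^{i}\) all belong to \(P\).

Let \(\V{\gamma}^{0}\) be the row defining \(\V{f}(1,d')\). For \(T\in\mathcal T_{r}\), we choose a lift along \(x+L(\V{\omega})d'\) as follows. The homogeneous part of \(\gamma_{b}\) of degree \(\lv(b)\) is \(T\gamma^{0}_{b}L^{\lv(b)}\). The homogeneous part of the output \(F^{T}_{b}\) of this degree is then
\[
Tf_{b}(1,d')L^{\lv(b)}.
\]
Choose the remaining coefficients of the lift so that all other coefficients of \(F_{b}^{T}\) lie in \([-\frac12,\frac12)\). If \(\lv(b)<i\), the displayed part is at most \(K^{h}K^{-3h}(2K^{2})^{s}\le1\) in absolute value on \(\{0,1\}^{i}\). Thus~\eqref{eq:lowrank} applies at every vertex of this cube. If \(\lv(b)=i\), the alternating sum of \(F_{b}^{T}\) over the cube is its coefficient of \(\omega_{1}\cdots\omega_{i}\), namely \(i!\,qTf_{b}(1,d')\). Hence there are \(E_{\V{\omega}}\in\mathcal E\) such that
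\[
\bigl(qT\,\V{y}\cdot\V{B}_{r,v}\bigr)_{T,v}=\sum_{\V{\omega}\in\{0,1\}^{i}}(-1)^{i-\omega_{1}-\cdots-\omega_{i}}\bigl(X_{i,r}(x+L(\V{\omega})d')-E_{\V{\omega}}\bigr).
\]

Let \(S\) be a maximal subset of \(X(P)\) whose points are pairwise more than \(U^{-2}\) apart. The balls of radius \(U^{-2}\) around these points cover \(X(P)\). As \(q\) varies, the matrices on the left are therefore covered by \((|S|\exp(O(h^{2})))^{2^{s}}\) sets of diameter at most \(2^{s+2}U^{-2}\le\frac1{3U}\). Lemma~\ref{lem:columns} gives \(|S|\ge U^{h^{2}/2^{s+2}}\exp(-O(h^{2}))\ge K^{c}\), with \(c=2^{-s-6}\).
\end{poc}

Claims~\ref{claim:short},~\ref{claim:patterns} and~\ref{claim:spread} prove the lemma.
\end{proof}

Property (3) of Lemma~\ref{lem:map} only says that a long progression visits a small power of the number of cells of side \(U^{-2}\) in \(\T^{D}\). We now pass to another torus in which this power is close to one. Put \(H=3^{6p}\).

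\begin{lemma}\label{lem:coloring}
For sufficiently large \(N\), there is a coloring \(\chi:[N]\to(\Z/H\Z)^{\ell}\) with the following properties.
\begin{enumerate}
\item[\textup{(1)}] Every \(k_{0}\)-AP in \([N]\) receives at least \((H/9)^{\ell}\) colors.
\item[\textup{(2)}] As \((x_{t})\) ranges over the \(p\)-APs in \([N]\), the sum \(\sum_{t=0}^{p-1}c_{t}\chi(x_{t})\) takes at most \(2^{(p+3)\ell}\) values.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coloring}]
Choose \(\V{\lambda}_{1},\ldots,\V{\lambda}_{\ell}\in\Z^{D}\) with independent entries, each a sum of \(\log_{2}K\) independent uniform elements of \(\{0,\ldots,U^{2}-1\}\). The entries of each \(\V{\lambda}_{i}\) add up to at most \(U^{3}\). By~\eqref{eq:geometric},
\begin{equation}\label{eq:lambda}
|\E\,\me(\V{\lambda}_{i}\cdot\V{z})|\le1/K\quad\text{whenever }\|\V{z}\|\ge U^{-2}.
\end{equation}
Divide \(\T\) into the \(H\) arcs \([\frac aH,\frac{a+1}H)\), and let the \(i\)th coordinate of \(\chi(x)\) be the index \(a\) of the arc containing \(\V{\lambda}_{i}\cdot X(x)\).

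Property (2) holds for every choice of the \(\V{\lambda}_{i}\). Indeed, fix the ball in Lemma~\ref{lem:map}(1) that contains \(\sum_{t}c_{t}X(x_{t})\). Each coordinate of \(\frac1H\sum_{t}c_{t}\chi(x_{t})\) is then within \(2^{p}/U+2^{p-1}/H\le2^{p}/H\) of a fixed point, so it has at most \(2^{p+2}\) possible values. The number of balls is \(\exp(O(D))\le2^{\ell}\).

We turn to (1). By the Erd\H{o}s--Tur\'an inequality, there is an integer \(H'\), depending only on \(H\), with the following property: if the Fourier coefficients of a probability measure on \(\T\) at \(1,\ldots,H'\) are at most \(1/H'\) in absolute value, then each of the \(H\) arcs has measure at least \(\frac1{2H}\).

Fix \(P\in\mathcal P\). By Lemma~\ref{lem:map}(3), some cube of side \(\frac1{2H'}\) contains a set \(S\subseteq X(P)\) of at least \(K^{c}(2H')^{-D}\) points that are pairwise more than \(U^{-2}\) apart. For distinct \(\V{z},\V{z}'\in S\) and \(a\in[H']\), we then have \(\|a(\V{z}-\V{z}')\|>U^{-2}\). If \(S'\subseteq S\) is fixed and \(|S'|\ge K^{c/2}\), it follows from~\eqref{eq:lambda} that
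\[
\E\left|\frac1{|S'|}\sum_{\V{z}\in S'}\me(a\V{\lambda}_{i}\cdot\V{z})\right|^{2}\le2K^{-c/2}.
\]
By Markov's inequality, with probability \(1-O(K^{-c/2})\) each arc contains \(\V{\lambda}_{i}\cdot\V{z}\) for at least \(\frac{|S'|}{2H}\) points \(\V{z}\in S'\). In this case, say that \(\V{\lambda}_{i}\) \emph{splits} \(S'\).

Reveal the \(\V{\lambda}_{i}\) in order, maintaining a family of subsets of \(S\) that starts as \(\{S\}\). At step \(i\), the arcs divide each member into \(H\) parts. If \(\V{\lambda}_{i}\) splits every member, the step succeeds and we replace each member by all of its parts. Otherwise we replace each member by a largest part. There are never more than \(H^{\ell}\) members, and by~\eqref{eq:parameters} each has size at least \(|S|(2H)^{-\ell}\ge K^{c/2}\). Conditional on the past, a step thus fails with probability at most \(K^{-c/4}\). The probability that at least \(\frac{\ell}{6p}\) steps fail is at most
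\[
2^{\ell}K^{-c\ell/(24p)}.
\]
Since \(|\mathcal P|\le K^{O(D)}=K^{o(\ell)}\), we can fix the \(\V{\lambda}_{i}\) so that this happens for no \(P\in\mathcal P\). Distinct members of the final family have distinct colors, so each \(P\in\mathcal P\) receives at least \(H^{\ell-\ell/(6p)}=(H/3)^{\ell}\) colors.

For an arbitrary \(k_{0}\)-AP \((x_{t})\) in \([N]\), take \((x_{t}')\in\mathcal P\) as in Lemma~\ref{lem:map}(2). We have \(\|\V{\lambda}_{i}\cdot(X(x_{t})-X(x_{t}'))\|\le1/U\), so \(\chi(x_{t})-\chi(x'_{t})\in\{-1,0,1\}^{\ell}\). Hence \((x_{t})\) receives at least \((H/9)^{\ell}\) colors.
\end{proof}

The last lemma provides the subsets that replace the boxes. The primality of \(p\) enters through the observation of von zur Gathen and Roche~\cite{GR} that a nonconstant \(\{0,1\}\)-valued function on \(\{0,\ldots,p-1\}\) has degree \(p-1\).

\begin{lemma}\label{lem:sets}
For sufficiently large \(N\), there is a family \(\mathcal W\) of at most \(k_{0}\) disjoint subsets of \([N]\) such that
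\begin{enumerate}
\item[\textup{(1)}] every \(p\)-AP in the union of \(\mathcal W\) lies in a single member of \(\mathcal W\);
\item[\textup{(2)}] every \(k_{0}\)-AP in \([N]\) meets at least \(3\log_{2}N\) members of \(\mathcal W\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Select each color of \(\chi\) independently with probability \((27/H)^{\ell}\), and let \(\mathcal W\) consist of the selected color classes. Then \(|\mathcal W|\le H^{\ell}\le k_{0}\).

The expected number of selected colors on a given \(k_{0}\)-AP is at least \(3^{\ell}\). By Chernoff's inequality, the probability that there are fewer than \(3^{\ell}/2\) is at most \(\exp(-3^{\ell}/8)\). There are at most \(N^{2}\) progressions, and \(\log N=n^{O(1)}\). So (2) holds with probability \(1-o(1)\).

For (1), fix a partition of \(\{0,\ldots,p-1\}\) into \(e\ge2\) nonempty classes. Consider the color sequences of \(p\)-APs in which two positions have the same color exactly when they lie in the same class. Let \(I\) be one class. Since \(c_{t}\equiv1\pmod p\) for all \(t\), the integer \(a=\sum_{t\in I}c_{t}\) is congruent to \(|I|\) modulo \(p\). Thus \(0<|a|<2^{p}\). Once the colors of the other classes and the sum in Lemma~\ref{lem:coloring}(2) are given, there are at most \(|a|^{\ell}\) choices for the color of \(I\). Hence there are at most \(2^{(2p+3)\ell}H^{(e-1)\ell}\) such sequences. The expected number whose \(e\) colors are all selected is at most
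\[
2^{(2p+3)\ell}H^{(e-1)\ell}\left(\frac{27}{H}\right)^{e\ell}\le\left(\frac{2^{2p+3}}{27^{p}}\right)^{\ell}=o(1),
\]
where we used \(e\le p\) and \(H=27^{2p}\). There are \(O(1)\) partitions, so (1) also holds with probability \(1-o(1)\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose a prime \(p\) with \(2^{j}+2\le p\le m\), and take \(\mathcal W\) from Lemma~\ref{lem:sets}. By~\eqref{eq:parameters}, \(\log k_{0}=O((\log N)^{2/(j+4)}(\log\log N)^{9})\). It is therefore enough to show that \(w(m,k)>N\) whenever \(k\ge9k_{0}^{2}N/r_{m}(N)\).

Let \(A\subseteq[N]\) have size \(r_{m}(N)\) and contain no \(m\)-AP. Choose a prime \(Q\) with \(2N<Q\le4N\), regard \(A\) as a subset of \(\Z/Q\Z\), and put \(\delta=|A|/Q\). Independently for each \(W\in\mathcal W\), choose a uniformly random pair of residues \(a_{W}\ne0\) and \(b_{W}\) modulo \(Q\). Color \(x\in W\) blue if \(a_{W}x+b_{W}\in A\). All other elements of \([N]\) are red.

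\begin{claim}\label{claim:no-blue}
The coloring never has a blue \(m\)-AP.
\end{claim}

\begin{poc}
By Lemma~\ref{lem:sets}(1), any \(p\) consecutive terms of a blue \(m\)-AP lie in one member of \(\mathcal W\). So the whole progression lies in one member \(W\). Its image under \(x\mapsto a_{W}x+b_{W}\) is an \(m\)-AP modulo \(Q\) inside \(A\). If \(y,y',y''\in[N]\) represent three consecutive terms, then \(y-2y'+y''\) is a multiple of \(Q\) of absolute value less than \(2N\), and so it is zero. Hence \(A\) contains an \(m\)-AP in the integers, a contradiction.
\end{poc}

\begin{claim}\label{claim:no-red}
The probability that there is a red \(k\)-AP is at most \(1/N\).
\end{claim}

\begin{poc}
Fix a \(k\)-AP \(P\subseteq[N]\), and call \(W\in\mathcal W\) \emph{heavy} if \(|W\cap P|\ge2/\delta\). The other members of \(\mathcal W\) together contain fewer than \(2k_{0}/\delta\le8k_{0}N/r_{m}(N)\) terms of \(P\). This is less than \(\lfloor k/k_{0}\rfloor\), so some \(k_{0}\) consecutive terms of \(P\) avoid all of them. Lemma~\ref{lem:sets}(2), applied to these terms, shows that at least \(3\log_{2}N\) members are heavy.

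Let \(W\) be heavy. Two distinct points of \(W\) are sent to a uniformly random pair of distinct residues. Hence the number of blue points of \(W\cap P\) has mean \(\delta|W\cap P|\ge2\) and variance at most its mean. By Chebyshev's inequality, it is zero with probability at most \(\frac12\). These events are independent for different \(W\), so \(P\) is red with probability at most \(N^{-3}\). There are at most \(N^{2}\) choices of \(P\).
\end{poc}

Claims~\ref{claim:no-blue} and~\ref{claim:no-red} give a coloring of \([N]\) with neither a blue \(m\)-AP nor a red \(k\)-AP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(N\) be the integer part of the claimed lower bound. Then
\[
(\log N)^{2/(j+4)}(\log\log N)^{9}=o(\log k).
\]
Since \(m\ge5\) and \(m\ge2^{j}+2\), we have \(\lceil\log_{2}m\rceil\ge\max\{3,j+1\}\ge\frac{j+4}{2}\). Rankin's bound~\eqref{eq:rankin} therefore gives \(\log(N/r_{m}(N))=o(\log k)\). For sufficiently large \(k\), Theorem~\ref{thm:transfer} applies and yields \(w(m,k)\ge N+1\).
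\end{proof}

\end{document}
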